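# Ghost and Laplacian instabilities arbitrarily close to flat FLRW in scalar-torsion $f(T,\phi)$ gravity with a matter fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar-torsion $f(T,\phi)$ gravity with a perfect fluid is known to pass the ghost and gradient tests on the flat FLRW tetrad. We ask whether this survives an arbitrarily small change of the background. We construct exact homogeneous solutions whose tetrad is rotated and boosted along one axis, and we reduce the second order action around them keeping all sixteen tetrad components. For $f_{,TT}\neq0$ we find a ghost at arbitrarily large wavenumbers, and gauge-invariant perturbations that diverge in finite time. For couplings linear in $T$ we find a squared sound speed that is negative and tends to $-\infty$ as the background approaches FLRW. As a consequence, unless $f_{,T}$ is locally constant, every regular flat FLRW solution is a limit of exact solutions on which the linearised Cauchy problem is ill posed. The only theory in this class whose stability is robust is General Relativity with a minimally coupled scalar.

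## 1 Introduction

The accelerated expansion of the Universe [1] has motivated many alternatives to a cosmological constant. One family starts from Teleparallel Gravity, where the torsion scalar $T$ of a tetrad field takes the place of the curvature scalar [2]. It includes $f(T)$ gravity [3], scalar fields coupled linearly to $T$ [4], and the $f(T,\phi)$ theories that contain both.

Gonzalez-Espinoza, Otalora and Saavedra [5] studied these theories with a barotropic fluid, around the diagonal flat Friedmann–Lemaître–Robertson–Walker (FLRW) tetrad. They showed that short-wavelength scalar modes are free of ghosts when the kinetic function and the fluid density are positive, and that their squared speeds are $1$ and $w$. Conditions of this type have since been derived for teleparallel Horndeski gravity [6], for $f(T,\phi,X)$ gravity [7], and for a Galileon in $f(T)$ gravity [8].

The meaning of such conditions has remained unclear, because these theories break local Lorentz invariance. The Hamiltonian analysis of $f(T)$ gravity predicts extra modes, and indicates that Lagrange multipliers can diverge for special field values [9]. Non-unique evolution has also been reported [10]. However, no extra mode propagates on the flat FLRW [11], curved FLRW [12] or Bianchi I [13] backgrounds examined so far. This is usually read as strong coupling, although effective field theory estimates suggest that the linear theory could still be reliable [14]. Ghosts have been exhibited in $f(Q)$ cosmology [15]. To our knowledge, no ghost or Laplacian instability near flat FLRW has been established for the $f(T,\phi)$ class.

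Here we extend the conditions of [5] to a two-parameter family of exact backgrounds that contains FLRW. We then show that they fail arbitrarily close to FLRW in every model with non-constant $f_{,T}$.

Several ingredients are borrowed. Perturbing around Lorentz-rotated tetrads was proposed for Minkowski space in [16]. Homogeneous geometries with position-dependent Lorentz rotations were classified in [17]. The use of the level sets of $T$ as a preferred foliation is discussed in [18]. Our complex notation follows Ashtekar [19], and our flat-gauge variables are analogous to those of [20].

The paper is organised as follows. In Section 2 we obtain the backgrounds and the second order action. In Section 3 we derive the stability conditions and the no-go result. Section 4 contains our conclusions.

## 2 Scalar-Torsion $f(T,\phi)$ Gravity

We use the action and conventions of [5],

$$S=\int d^4x\,e\,[f(T,\phi)+P(\phi)X]+S_m,\qquad S_m=-\int d^4x\,[e\rho(n)+J^\mu\partial_\mu\ell]. \tag{2.1}$$

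Here $X=-\partial_\mu\phi\,\partial^\mu\phi/2$, the spin connection vanishes, and $T=6H^2$ on flat FLRW. The term $S_m$ is the Sorkin–Schutz action [21], with $n=\sqrt{-J^\mu J_\mu}/e$. We take $f$ and $P>0$ smooth, and $\rho\propto n^{1+w}$ with $0\le w<1$.

We define $\Phi\equiv-2f_{,T}$ and consider two cases near the background.

- **Case A:** $f_{,TT}\neq0$. A Legendre transformation replaces $f$ by $-\Phi T/2-U(\Phi,\phi)$, with $\Phi$ an independent field whose equation is $T=-2U_{,\Phi}$.
- **Case B:** $f=-\Phi_0(\phi)T/2-V(\phi)$. The Lagrangian has the same form, with $\Phi=\Phi_0(\phi)$ and $U=V$.

When $\dot\Phi\neq0$ on the background, we fix the time gauge completely by requiring $\Phi=\Phi(t)$ for the perturbed fields too. We write

$$e^A=\Lambda^A{}_B\,\hat e^B,\qquad \hat e^0=N\,dt,\qquad \hat e^a=\hat e^a{}_i\,(dx^i+N^idt),$$

where $\Lambda$ is an arbitrary local Lorentz transformation. The slices have metric $h_{ij}$, scalar curvature $R$, unit normal $n^\mu$ and extrinsic curvature $K_{ij}$.

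Let $r^a_i$ and $b^a_i$ be the rotation and boost parts of $\Lambda^{-1}\partial_i\Lambda$. Then $A^a_i=r^a_i+ib^a_i$ is a flat $SO(3,\mathbb C)$ connection on each slice. We also set $b_{ij}=\hat e_{ai}b^a_j=e_{Bi}\,\partial_j\Lambda^B{}_0$ and $b=h^{ij}b_{ij}$.

The standard relation between torsion and curvature [2] reads

$$-T={}^{(4)}R+2\nabla_\mu B^\mu,\qquad B^\mu=\eta^{AB}e_A{}^\mu\,\nabla_\nu e_B{}^\nu. \tag{2.2}$$

Since $n^\mu=\Lambda^B{}_0\,e_B{}^\mu$, we have $n_\mu B^\mu=K-b$. Integrating the divergence in (2.2) by parts gives $\dot\Phi\sqrt h\,(K-b)$, while the ADM decomposition of $\Phi\,{}^{(4)}R/2$ contributes $-\dot\Phi\sqrt h\,K$. Therefore

$$S=\int dt\,d^3x\,N\sqrt h\Big[\frac\Phi2\big(R-[K,K]\big)-U+PX\Big]+S_m+\int dt\,\dot\Phi\,W, \tag{2.3}$$

$$W=-\int d^3x\,\sqrt h\,b=-\,\mathrm{Im}\int d^3x\,E^i_aA^a_i. \tag{2.4}$$

Here $E^i_a=\sqrt h\,\hat e_a{}^i$, and $[K,K']\equiv KK'-K_{ij}K'^{ij}$. The Lorentz variables appear only in $W$, and without time derivatives.

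A variation of $\Lambda$ gives $\delta A=D\theta$, where $\theta^a$ is an arbitrary complex field. The six Lorentz equations are thus

$$\partial_iE^i_a+\epsilon_{abc}A^b_iE^i_c=0. \tag{2.5}$$

Their imaginary part says that $b_{ij}$ is symmetric, and then $\delta W/\delta h_{ij}=\tfrac12\sqrt h\,(b^{ij}-b\,h^{ij})$.

After eliminating $J^i$, the Hamiltonian is $\int(N\mathcal C+N^i\mathcal C_i)-\dot\Phi W$. The $\mathcal C_i$ are the usual momentum constraints, and

$$\mathcal C=\sqrt h\Big[\varepsilon-\frac\Phi2\big([K,K]+R\big)\Big],\qquad \pi^{ij}=\frac\Phi2\sqrt h\,(K^{ij}-Kh^{ij}), \tag{2.6}$$

$$\varepsilon=U+\frac{\pi_\phi^2}{2Ph}+\frac P2(\partial\phi)^2+\rho(n)+\frac{n\,(\partial\ell)^2}{2\rho_{,n}}+O\big((\partial\ell)^4\big).$$

In this expression $n=J^0/\sqrt h$, and $-J^0$ is the momentum of $\ell$.

At fixed $\Phi$, the constraints obey the algebra of General Relativity. Only the explicit time dependence and the force from $W$ can change $\mathcal C$. Modulo the constraints we obtain

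$$\dot{\mathcal C}=\dot\Phi\Big(\partial_\Phi\mathcal C+2K_{ij}\frac{\delta W}{\delta h_{ij}}\Big)=\dot\Phi\sqrt h\;\mathcal G,\qquad \mathcal G\equiv U_{,\Phi}+\frac\varepsilon\Phi-R-[K,b], \tag{2.7}$$

where $\partial_\Phi$ is taken at fixed momenta. In case A, $\mathcal G=0$ is the equation of $\Phi$.

Case B can be treated with the same formulas. Given a background with $\dot\phi\neq0$, let $\lambda(\phi)$ equal $T/2$ along it, and set $U=V+\lambda(\phi)[\Phi_0(\phi)-\Phi]$. On the background, $U=V$, $U_{,\Phi}=-T/2$ and $U_{,\phi}=-f_{,\phi}$, so all the equations above hold. The action of case B is then (2.3) restricted to $\delta\phi=0$.

### 2.1 Background Equations

For a complex constant $q=q_1+iq_2$ we consider the real tetrad

$$\begin{aligned}
e^0&=\cosh(q_2x^3)\,dt+c\,\sinh(q_2x^3)\,dx^3,\\
e^3&=\sinh(q_2x^3)\,dt+c\,\cosh(q_2x^3)\,dx^3,\\
e^1+ie^2&=a\,e^{iq_1x^3}(dx^1+i\,dx^2).
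\end{aligned} \tag{2.8}$$

Its metric is of Bianchi type I, with scale factors $a(t),a(t),c(t)$. Translations, and rotations about the $x^3$ axis, change the tetrad only by a constant Lorentz transformation, so the geometry is homogeneous. We define

$$H=\frac{\dot a}a,\quad H_3=\frac{\dot c}c,\quad \mathcal V=a^2c,\quad \kappa=\frac qc,\quad \beta=\mathrm{Im}\,\kappa,\quad \chi=-\mathrm{Im}\,\frac1\kappa=\frac{\beta}{|\kappa|^2}.$$

Here $A^a=q\,\delta^a_3\,dx^3$, so (2.5) is satisfied. The only orthonormal component of $b_{ij}$ is $b_{33}=\beta$. Equation (2.2), with $B^\mu\partial_\mu=-(K-\beta)\partial_t$, gives $T=2H^2+4H(H_3-\beta)$. The remaining field equations are

$$\begin{aligned}
&\Phi\,(H^2+2HH_3)=U+\tfrac12P\dot\phi^2+\rho,\qquad \rho\propto\mathcal V^{-1-w},\\
&2\,\partial_t(\mathcal V\Phi H)=\mathcal V\,[2U+(1-w)\rho],\\
&\partial_t[\mathcal V\Phi(H_3-H)]=\mathcal V\dot\Phi\,\beta,\\
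&P\,[\ddot\phi+(2H+H_3)\dot\phi]+\tfrac12P_{,\phi}\dot\phi^2=f_{,\phi},
\end{aligned} \tag{2.9}$$

with $\Phi=-2f_{,T}(T,\phi)$ and $U=-f-\Phi T/2$. The first equation is a constraint, and the others preserve it. For $q=0$ and $a=c$ we recover the background of [5].

We call a flat FLRW solution **regular** at time $t_0$ if

$$H>0,\qquad \rho>0,\qquad \Phi>0,\qquad \Phi+2T\Phi_{,T}\neq0. \tag{2.10}$$

On FLRW, the coefficient matrix of $(\dot H,\dot H_3)$ in (2.9) has determinant proportional to $\Phi(\Phi+2T\Phi_{,T})$. Near regular data, (2.9) is therefore a smooth system of ordinary differential equations that depends smoothly on $q$.

Given such data, we keep $H=H_3$, $\phi$ and $\dot\phi$ at $t_0$, set $a=c=1$ there, and adjust $\rho$ to satisfy the constraint. This gives an exact solution for every small $q$. As $q\to0$, its tetrad and matter fields converge to the FLRW ones, with all derivatives, on compact sets. The metric and the torsion invariants converge uniformly in space.

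The ratio $\chi$, however, has no limit as $q\to0$. This is the origin of the instabilities found below.

### 2.2 Second order action

From now on, components and derivatives refer to the orthonormal Bianchi frame of the background. We parametrise the perturbed triad by a symmetric matrix, $E^i_a=\bar E^i_b\,(\delta_{ab}+\sigma_{ab})$. At first order,

$$\sigma_{ab}=\tfrac12(\delta_{ab}\,\delta h_{cc}-\delta h_{ab}),\qquad \delta R=-2\,\partial_a\partial_b\sigma_{ab}.$$

The perturbed flat connection is $A=\bar A+D\theta+\tfrac12D\theta\times\theta+O(\theta^3)$, where $D=d+\bar A\times$. The complex vector $\theta$ contains all six Lorentz perturbations. Through second order, (2.4) becomes

$$W=-\mathcal V\int d^3x\,\Big\{\beta(1+\sigma_{33})+\mathrm{Im}\Big[\tfrac12\,\theta\cdot(\mathrm{curl}\,\theta-\kappa\theta_\perp)+\theta\cdot j\Big]\Big\}, \tag{2.11}$$

with $\theta_\perp=(\theta_1,\theta_2,0)$ and $j=-\mathrm{div}\,\sigma+\kappa\,(\sigma_{23},-\sigma_{13},0)$. Varying $\theta$ gives

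$$\mathrm{curl}\,\theta-\kappa\theta_\perp=-j. \tag{2.12}$$

Consider a mode with comoving wave vector $k$ and physical wave vector $p=(p_\perp,0,p_3)$, and put $\tau=p_3/p_\perp$. The determinant of (2.12) is $\kappa p_\perp^2$. When it is nonzero, we solve the third, first and second components in turn and find

$$\begin{aligned}
\theta_2&=\sigma_{13}+\tau\sigma_{33},\qquad \theta_1=\sigma_{23}+\frac{1}{2\kappa}\,\partial_1^{-1}\delta R,\\
\theta_3&=\tau\theta_1-\partial_1^{-1}\partial_b\sigma_{2b}-\kappa\,\partial_1^{-1}(2\sigma_{13}+\tau\sigma_{33}).
\end{aligned} \tag{2.13}$$

On this solution the square bracket in (2.11) equals $\theta\cdot j/2$. Its terms independent of $\kappa$ are real and drop out. For each mode, the $\theta$-dependent part of $W$ is then

$$W_\theta=\frac{\mathcal V}2\Big\{\frac{\chi\,\delta R^2}{4p_\perp^2}-\beta\big[\sigma_{13}^2+\sigma_{23}^2-(2\sigma_{13}+\tau\sigma_{33})^2\big]\Big\}. \tag{2.14}$$

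This is exact in $q$ and $k$.

We will also need the linearisation of $\mathcal G$. We introduce

$$\nu=H+H_3+2H\tau^2,$$

so that $\nu p_\perp^2=(K\delta_{ab}-K_{ab})p_ap_b$. Near an expanding FLRW solution, $\nu>0$ and $\nu>\beta$.

The $\theta$-dependent part of $[K,\delta b]$ is $\mathrm{Im}[(H+H_3)\partial_1\theta_1+2H\partial_3\theta_3]$. By (2.13) it equals $-\chi\nu\,\delta R/2-2H\beta\tau(2\sigma_{13}+\tau\sigma_{33})$. Hence

$$\delta\mathcal G=U_{,\Phi\phi}\,\delta\phi+\frac{\delta\varepsilon}\Phi-\Big(1-\frac{\chi\nu}2\Big)\delta R-\beta\,(\delta K_{11}+\delta K_{22})+\beta\,L(\delta h). \tag{2.15}$$

Here $L$ is linear in $\delta h_{ab}$. Its coefficients have *degree zero*, by which we mean that they depend smoothly on time and on the direction of $k$ (away from the axis), but not on $|k|$.

## 3 Stability Conditions

We now solve the constraints imposed by the lapse and shift. Let $Y$ denote the perturbation of the canonical variables for one real Fourier mode. Let $Y_{\mathcal C}$ be the Hamiltonian vector of the linearised constraint $\delta\mathcal C$. It describes a normal displacement of the slice at fixed $\Phi$, and the ADM equations give

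$$\delta h_{ab}=2K_{ab},\qquad \delta\phi=\dot\phi,\qquad \delta K_{ab}=-p_ap_b+O(p^0),\qquad \delta R=2\nu p_\perp^2. \tag{3.1}$$

The linearised constraints commute, so $Y_{\mathcal C}$ satisfies them. Up to a spatial diffeomorphism, every solution of the constraints can then be written uniquely as

$$Y=Z+\xi\,Y_{\mathcal C},\qquad \xi=\frac{\delta R}{2\nu p_\perp^2},$$

where the metric perturbation in $Z$ is transverse and traceless.

The coordinates in $Z$ are two tensor amplitudes $\gamma_\lambda$, the fluid potential $\delta\ell$, and the gauge-invariant variable $Q=\delta\phi-\dot\phi\,\xi$. Their momenta are $\Pi_\lambda$, $-\delta J$ and $\Pi$.

Let $\mathcal H_2$ be the quadratic Hamiltonian. If $Y(t)$ satisfies the constraints, varying the first-order form of the quadratic action along $\xi Y_{\mathcal C}$ gives

$$\int dt\,\xi\Big[-\frac{d}{dt}\delta\mathcal C+\partial_t\delta\mathcal C+\{\delta\mathcal C,\mathcal H_2\}\Big]=\int dt\,\mathcal V\dot\Phi\,\xi\,\delta\mathcal G(Y).$$

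The total derivative vanishes because $\delta\mathcal C(Y)=0$ at all times, and the other two terms are the linearisation of (2.7). Applying this to $Y=Z$ and to $Y=\xi Y_{\mathcal C}$, we obtain

$$\mathcal L^{(2)}=\Pi\dot Q+\sum_\lambda\Pi_\lambda\dot\gamma_\lambda-\delta J\,\delta\dot\ell-\mathcal H_0+\mathcal V\dot\Phi\Big(\xi\,\mathcal S+\frac12\mathcal D\,\xi^2\Big), \tag{3.2}$$

where $\mathcal S=\delta\mathcal G(Z)$ and $\mathcal D=\delta\mathcal G(Y_{\mathcal C})$. Inserting (3.1) into (2.15) gives

$$\boxed{\;\mathcal D=p_\perp^2\,(\chi\nu^2-2\nu+\beta)+m.\;} \tag{3.3}$$

The term $m$ has degree zero. As $q\to0$, it tends to $U_{,\Phi\phi}\dot\phi-3H[P\dot\phi^2+(1+w)\rho]/\Phi$.

In Appendix A we show that

$$\begin{aligned}
\mathcal H_0={}&\frac{\Pi^2}{2P\mathcal V}+\frac{P\mathcal V}2p^2Q^2+\sum_\lambda\Big(\frac{2\Pi_\lambda^2}{\Phi\mathcal V}+\frac{\Phi\mathcal V}8p^2\gamma_\lambda^2\Big)\\
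&+\frac{\rho_{,nn}}{2\mathcal V}\,\delta J^2+\frac{n\mathcal V}{2\rho_{,n}}\,p^2\delta\ell^2+\mathcal H_{\rm rest}.
\end{aligned} \tag{3.4}$$

The remainder $\mathcal H_{\rm rest}$ has coefficients of degree zero and contains no product of two momenta. The linear form $\mathcal S$ also has degree zero, and

$$\frac{\partial\mathcal S}{\partial\Pi}=\Big(1-\frac\beta\nu\Big)\frac{\dot\phi}{\Phi\mathcal V},\qquad \frac{\partial\mathcal S}{\partial\,\delta J}=\Big(1-\frac\beta\nu\Big)\frac{\rho_{,n}}{\Phi\mathcal V}. \tag{3.5}$$

The known results correspond to $q=0$ exactly. There (2.12) is degenerate, and its divergence imposes $\delta R=0$, that is, $\xi=0$. In case A the Hamiltonian is then $\mathcal H_0$, which reproduces the conditions $P>0$, $\rho>0$ and the squared speeds $1$ and $w$ of [5]. In case B one gets $Q=0$, as in [22].

### 3.1 Ghost Instabilities

In case A with $q\neq0$, the variable $\xi$ is auxiliary. Substituting $\xi=-\mathcal S/\mathcal D$ gives the reduced Hamiltonian

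$$\mathcal H=\mathcal H_0+\frac{\mathcal V\dot\Phi}{2\mathcal D}\,\mathcal S^2. \tag{3.6}$$

By (3.4) and (3.5), the coefficient of $\Pi^2$ is

$$\frac1{2P\mathcal V}\left[1+\frac{P\dot\phi^2\,\dot\Phi}{\Phi^2\,\mathcal D}\Big(1-\frac\beta\nu\Big)^2\right].$$

It is negative, so that the kinetic matrix has a ghost direction, exactly when

$$0<-\frac{\Phi^2\mathcal D}{\dot\Phi}<P\dot\phi^2\Big(1-\frac\beta\nu\Big)^2. \tag{3.7}$$

In any direction where $\chi\nu^2-2\nu+\beta\neq0$, the last term of (3.6) is $O(p^{-2})$, and the short-wavelength results of [5] persist.

For $\beta\ne0$, this polynomial has the roots $\nu_\pm=|\kappa|(|\kappa|\pm|\mathrm{Re}\,\kappa|)/\beta$. As the direction varies, $\nu$ covers the range $[H+H_3,\infty)$. The leading term of $\mathcal D$ therefore changes sign if and only if

$$\mathrm{Re}\,\kappa\neq0,\qquad 0<\beta\,(H+H_3)<|\kappa|\,\big(|\kappa|+|\mathrm{Re}\,\kappa|\big). \tag{3.8}$$

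Under this condition, $\mathcal D$ changes sign at every sufficiently large $|k|$. If $\dot\phi\,\dot\Phi\neq0$, then (3.7) holds in a band of directions on one side of the zero. The region (3.8) is open and has $\kappa=0$ in its closure, so the ghost occurs arbitrarily close to FLRW.

The band is narrow and moves with time. To determine its effect we must therefore solve the time-dependent equations.

**Location of the zeros.** Take a regular FLRW solution with $\dot\phi$, $\dot\Phi$ and $\ddot a$ nonzero at $t_0$. Let $q\to0$ along the circle

$$\frac{q_2}{|q|^2}=\chi_0\equiv\frac1{2H(t_0)}.$$

Then $\chi=\chi_0c$ and $\beta\to0$. If $\vartheta$ is the angle between $k$ and the axis, (3.3) gives

$$\frac{\mathcal D}{p^2}=4H\Big(\frac{\chi_0\,\dot a}{\sin^2\vartheta}-1\Big)+O(|q|)+O(|k|^{-2}). \tag{3.9}$$

This holds together with first derivatives in $t$ and $\vartheta$, near $(t,\vartheta)=(t_0,\pi/4)$. The leading term vanishes at that point. Both of its partial derivatives are nonzero there, the time derivative because $\ddot a\neq0$.

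Now fix a small $q$. By the implicit function theorem, for all large $|k|$ the function $\mathcal D$ has a simple zero at a time $t_*(k)$. This time is smooth in $k$, has nonzero gradient, and sweeps an interval around $t_0$ as $\vartheta$ varies. The lower limit on $|k|$ can be chosen independently of $q$.

**Behaviour at a zero.** Write $\mathcal S=s\cdot Z$, and let $\mathbb J$ be the symplectic matrix. Near $t_*$, Hamilton's equations for (3.6) take the form

$$\dot Z=\Big[\frac{\mathcal N}{t-t_*}+M(t)\Big]Z,\qquad \mathcal N=\frac{\mathcal V\dot\Phi}{\dot{\mathcal D}}\;\mathbb J\,s\,s^{T}\Big|_{t_*},$$

with $M$ smooth. Since $s^T\mathbb Js=0$, we have $\mathcal N^2=0$. Setting $Z=(1+l\mathcal N)\tilde Z$ with $l=\ln|t-t_*|$, we obtain

$$\dot{\tilde Z}=(1-l\mathcal N)\,M\,(1+l\mathcal N)\,\tilde Z .$$

The coefficient matrix is $O(l^2)$, which is integrable. Thus $\tilde Z$ has a limit $\tilde Z_*$, which depends continuously on $k$ and invertibly on the initial data.

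Because $s(t_*)^T\mathcal N=0$, the source $\mathcal S$ tends to $\mathcal S_*=s(t_*)\cdot\tilde Z_*$. By (3.5) we have $s\neq0$, so $\mathcal S_*\neq0$ for all data outside a hyperplane. For these data,

$$Q\simeq\frac{\dot\phi\,\dot\Phi\,(1-\beta/\nu)}{\Phi\,\dot{\mathcal D}}\,\mathcal S_*\ln|t-t_*|,\qquad \delta R\simeq-\frac{2\nu p_\perp^2\,\mathcal S_*}{\dot{\mathcal D}\,(t-t_*)}. \tag{3.10}$$

These divergences are not gauge artefacts. The variable $Q$ is the gauge-invariant combination of the scalar and metric perturbations, and $\delta R$ is the intrinsic curvature of the level sets of $\Phi$.

**The Cauchy problem.** Choose $t_1>t_0$ as close to $t_0$ as desired, and choose a large $k_1$ with $t_*(k_1)=t_1$. Take initial data $Z(t_0,k)$ that are smooth and supported in small balls around $\pm k_1$, with $\mathcal S_*(k_1)\neq0$. On these balls $\mathcal D(t_0)\neq0$. The data therefore define smooth, rapidly decreasing perturbations that satisfy every constraint.

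At time $t_1$, the modes near $k_1$ with $t_*(k)>t_1$ obey

$$|\delta R|\ge \frac{C}{t_*(k)-t_1},\qquad C>0.$$

Since $\nabla_kt_*\neq0$, this is not square integrable near $k_1$. Hence the linearised equations have no solution on $[t_0,t_1]$ that is continuous in time with values in any Sobolev space.

The scalar field is not essential to this argument. In pure $f(T)$ gravity with a fluid, the second relation in (3.5) gives $s\neq0$. The same reasoning then shows that $\delta\ell$ diverges logarithmically, with the same pole in $\delta R$.

### 3.2 Laplacian Instabilities

In case B the condition $\delta\phi=0$ fixes $\xi=-Q/\dot\phi$. Equation (3.2) then gives

$$\mathcal H=\mathcal H_0+\mathcal V\dot\Phi\Big(\frac{Q\,\mathcal S}{\dot\phi}-\frac{\mathcal D\,Q^2}{2\dot\phi^2}\Big).$$

The kinetic terms are unchanged, but the gradient term of $Q$ is modified. From (3.3) and (3.4), its squared speed is

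$$\boxed{\;c_{s,g}^2=1-\frac{\dot\Phi}{P\dot\phi^2}\,\frac{p_\perp^2}{p^2}\,\big(\chi\nu^2-2\nu+\beta\big).\;} \tag{3.11}$$

Near the axis $\nu\to\infty$, while $\nu p_\perp^2/p^2\to2H$. Thus $c_{s,g}^2<0$ in an open cone of directions whenever $\dot\Phi\,q_2>0$. For a pure boost, $q_1=0$, we have $\chi=1/\beta$ and

$$c_{s,g}^2=1-\frac{\dot\Phi\,(\nu-\beta)^2}{P\dot\phi^2\,\beta}\,\frac{p_\perp^2}{p^2}\simeq-\frac{4H^2\,\dot\Phi}{P\dot\phi^2\,\beta\,\sin^2\vartheta}\qquad(\beta\to0). \tag{3.12}$$

If $q_2$ has the sign of $\dot\Phi$, this tends to $-\infty$ in every off-axis direction as the background approaches FLRW.

As a check, take $q_2=0$ and $q_1\ne0$. The background metric is then exactly FLRW and $W_\theta=0$. The usual ADM reduction of (2.3) without fluid gives the kinetic coefficient $P\dot\phi^2/2H^2$ and the gradient coefficient $a^{-1}\partial_t(a\Phi/H)-\Phi$. Their ratio is $c_{s,g}^2=1+4H\dot\Phi/P\dot\phi^2$, in agreement with (3.11).

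We now verify that a negative $c_{s,g}^2$ produces growth on the time-dependent background. Fix $q$, a compact set of unstable directions, and a short time interval. After multiplying the coordinates in $Z$ by $|k|$, the equations become

$$\dot Z=(|k|M_0+M_1)Z .$$

The matrix $M_1$ is bounded for large $|k|$, because the degree-zero terms omitted from $M_0$ contain no product of two momenta. The matrix $M_0$ is block diagonal, and its $Q$ block has real eigenvalues $\pm\mu(t)$ with $\mu\ge\mu_0>0$.

A change of basis independent of $|k|$ makes this block diagonal and the oscillating blocks antisymmetric. For dust the fluid block is nilpotent, and a rescaling makes its norm less than $\mu_0/4$. Let $Z_+$ be the growing component, let $Z'$ collect the others, and put $I=Z_+^2-|Z'|^2$. Wherever $I>0$,

$$\dot I\ge2|k|\Big(\mu_0Z_+^2-\frac{\mu_0}4|Z'|^2\Big)-C|Z|^2\ge\mu_0|k|\,I$$

for large $|k|$. Data with $Z'(t_0)=0$ therefore satisfy

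$$|Z(t)|\ge e^{\mu_0|k|(t-t_0)/2}\,|Z(t_0)|. \tag{3.13}$$

No Sobolev norm of the solution can then be bounded by a Sobolev norm of the data, on any time interval.

### 3.3 Stability near FLRW

It remains to remove the conditions $\dot\phi\,\dot\Phi\,\ddot a\neq0$. Take any regular FLRW solution, and suppose that $\Phi$ is not constant in any neighbourhood of its point $(T,\phi)$ at $t_0$.

Suppose first that $\Phi_{,T}$ vanishes in a neighbourhood of this point. Then we are in case B, and there are arbitrarily close data with $\Phi_{,\phi}\dot\phi\neq0$. Section 3.2 applies to them.

Otherwise, there are arbitrarily close points with $\Phi_{,T}\neq0$. At such a point we vary $\dot\phi$ and fix $\rho$ by the Friedmann equation. This gives

$$\Sigma\equiv P\dot\phi^2+(1+w)\rho=(1+w)(f-2Tf_{,T})+\tfrac12(1-w)P\dot\phi^2.$$

The background equation $2\,\partial_t(\Phi H)=-\Sigma$ then yields

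$$\dot H=-\frac{\Sigma+2H\Phi_{,\phi}\dot\phi}{2(\Phi+2T\Phi_{,T})},\qquad \dot\Phi=\frac{\Phi\,\Phi_{,\phi}\dot\phi-6H\Phi_{,T}\Sigma}{\Phi+2T\Phi_{,T}} .$$

Since $w<1$, both $\dot H+H^2$ and $\dot\Phi$ are quadratic polynomials in $\dot\phi$ with nonzero leading coefficient. An arbitrarily small change of $\dot\phi$ therefore makes $\dot\phi\,\dot\Phi\,\ddot a\neq0$, and Section 3.1 applies.

In both situations we may then take $q$ as small as we like. Conversely, if $\Phi$ is locally constant, the term $\Phi\nabla_\mu B^\mu$ is a total derivative and the Lorentz variables are pure gauge. We have established our main result.

> **No-go result.** Consider the action (2.1) with $P>0$ and $0\le w<1$, and a flat FLRW solution that is regular at $t_0$ in the sense of (2.10). Exactly one of the following holds.
>
> 1. The function $f_{,T}$ is constant near $(T(t_0),\phi(t_0))$. The theory is then locally General Relativity with a minimally coupled scalar, and has no ghost or Laplacian instability.
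> 2. The FLRW solution is a limit of exact homogeneous solutions (2.8) that are unstable at arbitrarily large wavenumbers. Each has either a ghost, with perturbations that diverge in finite time as in (3.10), or a Laplacian instability with the growth (3.13). On each of them, the linearised Cauchy problem at $t_0$ is ill posed in every Sobolev space.

### 3.4 A concrete model

The dark energy model analysed in [5] is

$$f=-\tfrac12M_{pl}^2T-F(\phi)\,(T/6)^{1+s}-V(\phi),$$

with exponential $F$ and $V$. In terms of the variable $u=-(1+2s)FH^{2s}/3M_{pl}^2$ used there,

$$\Phi=M_{pl}^2\Big[1-\frac{(1+s)\,u}{1+2s}\Big],\qquad \Phi+2T\Phi_{,T}=M_{pl}^2\,[1-(1+s)u].$$

For $F\neq0$ and $s\neq0,-1$, the model belongs to case A. The two trajectories presented as stable in [5] start from $(s,u)=(-1.20,\,8.3\times10^{-13})$ and $(-0.47,\,-1.93\times10^{-3})$. Both points satisfy (2.10). Both trajectories are therefore limits of solutions with a ghost and divergent perturbations.

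For $s=0$ and non-constant $F$, and likewise for the coupling $\phi^2T$ of [4], we are in case B and the Laplacian instability (3.12) applies.

## 4 Concluding Remarks

We obtained the ghost and Laplacian stability conditions of $f(T,\phi)$ gravity with a fluid on the exact backgrounds (2.8). They are given by (3.7) and (3.11), and no expansion in $q$ was made in deriving them.

On the diagonal FLRW tetrad our calculation agrees with [5]. That tetrad is, however, a singular point of the family. A Lorentz equation acts there as the constraint $\delta R=0$. On neighbouring backgrounds the constraint is replaced by the term $\dot\Phi\,\chi\,\delta R^2/p_\perp^2$ in the action, and $\chi$ takes every real value arbitrarily close to $q=0$. The sign and size of this term are set by the initial Lorentz frame, so no choice of a non-constant $f_{,T}$ can remove the instability. For $f_{,TT}\neq0$, the pathology appears without any additional propagating mode, which explains why counting modes does not detect it.

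The result concerns linear perturbations of exact solutions that are close to FLRW as homogeneous geometries. We have not shown that localised perturbations of FLRW evolve into these backgrounds, and we have not followed the instabilities into the nonlinear regime. Within this scope, stability on the flat FLRW tetrad alone is insufficient to establish the viability of a scalar-torsion model.

## A Appendix: Coefficients of the reduced Hamiltonian

We work with the variables $Z$, for which $\delta h_{ij}=\sum_\lambda\gamma_\lambda e^\lambda_{ij}$ with unit polarisation tensors, and $\delta R=0$. Let $L$ label the direction of $p$, and let $A,B$ label the transverse plane. We split $\delta\pi^{ab}$ into $\pi_{LL}$, $\pi_{LA}$, the transverse trace $\pi_T$, and the transverse traceless part $\Pi_\lambda$. The terms of (2.6) quadratic in $\delta\pi^{ab}$ are

$$\frac2{\Phi\mathcal V}\Big(\tfrac12\pi_{LL}^2-\pi_{LL}\pi_T+2\pi_{LA}\pi_{LA}+\sum_\lambda\Pi_\lambda^2\Big). \tag{A.1}$$

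Every term in the linearised momentum constraints has exactly one spatial derivative. These constraints therefore give $\pi_{LL}$ and $\pi_{LA}$ as degree-zero combinations of the coordinates $(Q,\gamma_\lambda,\delta\ell)$.

In the Hamiltonian constraint, $\delta R=0$ and the coefficient of $\pi_T$ is $\nu p_\perp^2/p^2\neq0$. Hence $\pi_T$ is a degree-zero combination of coordinates and momenta. Since (A.1) has no $\pi_T^2$ term, the only products of two momenta are those displayed in (3.4).

The only terms with spatial derivatives are the second order part of $\sqrt h\,R$ and the two matter gradients. They give the $p^2$ terms of (3.4).

The contribution of $W$ has degree zero when $\delta R=0$, by (2.11) and (2.14). The terms $\gamma_\lambda\,\delta\pi^{ij}\dot e^\lambda_{ij}$, which come from the time dependence of the polarisation tensors, also have degree zero. Each of these terms contains a coordinate, so it belongs to $\mathcal H_{\rm rest}$. Equation (2.15) now shows that $\mathcal S$ has degree zero as well.

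To obtain (3.5), set the coordinates and $\Pi_\lambda$ to zero. Then

$$\delta\varepsilon=\frac{\dot\phi\,\Pi+\rho_{,n}\,\delta J}{\mathcal V},$$

and the momentum constraints give $\delta K_{ab}=\eta\,p_ap_b/p^2$ for some $\eta$. The Hamiltonian constraint $\Phi\,[K,\delta K]=\delta\varepsilon$ fixes

$$\delta K_{11}+\delta K_{22}=\eta\,\frac{p_\perp^2}{p^2}=\frac{\delta\varepsilon}{\Phi\nu}.$$

Substituting into (2.15) gives $\mathcal S=(1-\beta/\nu)\,\delta\varepsilon/\Phi$, which is (3.5).
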